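\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\providecommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title[A two-sided Rokhlin--Sinai theorem]{A two-sided Rokhlin--Sinai theorem for the tail and symmetric $\sigma$-fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countably infinite amenable group act freely and ergodically on a probability space $(\Omega,\cB,P)$, with entropy less than $\log k$. It is shown that the action has a generator with $k$ values whose tail and symmetric $\sigma$-fields both coincide with the Pinsker $\sigma$-field. In particular, every K-automorphism of finite entropy is isomorphic to a finite-state stationary sequence which has trivial two-sided tail and obeys the Hewitt--Savage 0-1 law. This settles the two-sided form of a question of Petersen and Schmidt. For a single automorphism, the $\sigma$-fields which occur as two-sided tails of finite generators are also characterized.
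\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a countably infinite amenable group, with identity $e$, acting by measure preserving maps $\omega\mapsto g\omega$ on a standard probability space $(\Omega,\cB,P)$. A {\em process} is a random variable $Z$ with finitely many values. We write $Z_g(\omega)=Z(g\omega)$ and $Z_K=(Z_g:g\in K)$ for $K\subset G$, and we call $Z$ a {\em generator} if $\sigma(Z_G)=\cB$. The {\em tail} $\sigma$-field of $Z$ is
\begin{equation*}
\cT(Z)=\bigcap_{K\text{ finite}}\sigma(Z_{G\setminus K}).
\end{equation*}
The {\em symmetric} $\sigma$-field $\cS(Z)$ consists of the events $\{Z_G\in C\}$, with $C$ a Borel set invariant under permutations of finitely many coordinates. The {\em Pinsker} $\sigma$-field $\Pi$ is the largest invariant sub-$\sigma$-field with zero entropy. In all that follows, {\it the action is ergodic and essentially free, and $\sigma$-fields which agree up to null sets are identified}.

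Each generator satisfies $\Pi\subset\cT(Z)\subset\cS(Z)$. Our purpose is to prove that the lower bound is attained: If the entropy of the action is less than $\log k$, with $k\geq 2$ an integer, some generator $Z$ with at most $k$ values satisfies
\begin{equation}\label{goal}
\cS(Z)=\cT(Z)=\Pi.
\end{equation}

\section{Motivations}
Suppose first that $G=\mathbb{Z}$. By the theorem of Rokhlin and Sinai \cite{RS}, the one-sided tails $\bigcap_n\sigma(Z_j:j\geq n)$ and $\bigcap_n\sigma(Z_j:j\leq -n)$ of a generator both equal $\Pi$. Hence the K-automorphisms, namely those with $\Pi$ trivial, are singled out by a 0-1 law, and the choice of the generator is immaterial.

For the two-sided tail $\cT(Z)$, that choice matters. Ornstein and Weiss \cite{OW75} proved that every ergodic automorphism of finite entropy has a generator with $\cT(Z)=\cB$. Even a strongly mixing finite-state sequence may have this property; see \cite{BDS}. So $\cT(Z)$ can always be made as large as possible. Condition \eqref{goal} asks that it be as small as possible.

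When $\Pi$ is trivial, \eqref{goal} means that $Z$ obeys the 0-1 laws of Kolmogorov and of Hewitt and Savage. In particular, every event is nearly independent of the whole configuration outside a large finite set:
\begin{equation*}
\sup_{E\in\sigma(Z_{G\setminus K})}\abs{P(B\cap E)-P(B)P(E)}\rightarrow 0\quad\text{as }K\uparrow G,\text{ for each }B\in\cB.
\end{equation*}
For general $\Pi$, the two laws hold conditionally on $\Pi$; see Example \ref{condHS}.

\begin{ex}\label{bern} {\bf (Bernoulli shifts)} If the $Z_g$ are i.i.d., then \eqref{goal} reduces to the two classical laws. Thus a Bernoulli shift of finite entropy has a generator satisfying \eqref{goal}. When $G=\mathbb{Z}$, it also has one satisfying $\cT(Z)=\cB$. The question is what happens for the many K-automorphisms which are not Bernoulli.
\end{ex}

\begin{ex} {\bf (Random fields)} For $G=\mathbb{Z}^d$, the Rokhlin--Sinai theorem has versions based on the lexicographic order; see \cite{C} and \cite{Ka}. The $\sigma$-field of interest in statistical mechanics, however, is $\cT(Z)$, whose triviality characterizes the extreme Gibbs measures. By \eqref{goal}, an action of finite entropy is isomorphic to a finite-valued field with trivial tail if and only if $\Pi$ is trivial. The same is true for any amenable group, where no invariant order need exist. In that generality, triviality of $\Pi$ was described in \cite{RW} by a different mixing condition.
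\end{ex}

Our main tool is the weak Pinsker property, introduced by Thouvenot (see \cite{T}) and established by Austin \cite{A}. The obvious way of using it does not work.

\begin{ex}\label{naive} {\bf (A construction which fails)} Austin's theorem gives $\cB=\sigma(U^0_G)\vee\cF_1$, where the $U^0_g$ are i.i.d.\ and independent of an invariant $\sigma$-field $\cF_1$ of small entropy. If $X$ generates $\cF_1$, the tail of the generator $(U^0,X)$ lies in $\cF_1$. One can split $\cF_1$ in the same way, and go on to obtain $\cF_1\supset\cF_2\supset\ldots$ and independent processes $U^0,U^1,\ldots$ But the $U^n$ together generate a Bernoulli shift, so they do not generate $\cB$ unless the action is Bernoulli. And adding a generator of some $\cF_n$ may put all of $\cF_n$ in the tail.
\end{ex}

Processes with a trivial symmetric $\sigma$-field are called {\em super-K}, in the one-sided or the two-sided sense. The problem of finding super-K generators for K-automorphisms was raised by Petersen and Schmidt \cite{PS}. Petersen and Thouvenot \cite{PT} solved the one-sided version for automorphisms with a direct Bernoulli factor, a hypothesis which is now automatic by \cite{A}. The use of such a factor to improve a generator comes from their paper. In the two-sided case one has $\cS(Z)=\cT(Z)$ by a theorem of Schmidt \cite{S}; see also \cite{G} and \cite{BH}. The two-sided problem is therefore to find a generator with trivial two-sided tail. To the best of our knowledge it has remained open, even for $G=\mathbb{Z}$ and countable generators.

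The strategy resembles that of Berti and Rigo \cite{BR}. They obtain a conditional 0-1 law for the symmetric $\sigma$-field as a limit, along a decreasing sequence of $\sigma$-fields for which the law is elementary. In their case the sequence is supplied by finite permutation groups. Here it is the sequence $(\cF_n)$ of Example \ref{naive}, and we build one generator which obeys a conditional 0-1 law given every $\cF_n$. To this end, the information missing from the $U^n$ is stored in sparse marks, each depending on only finitely many coordinates of each $U^n$. Averages over finite classes, as in \cite{BR}, show that there is room for the marks.

\section{Results}
Fix an integer $k\geq 2$ and let $A=\{0,\ldots,k-1\}$. The group acts on $A^G$ by $(gy)_x=y_{xg}$. A {\em subshift} is a nonempty closed invariant set $Y\subset A^G$. It is {\em proper} if $Y\neq A^G$, and $Y_R$ denotes the set of restrictions of its elements to $R\subset G$. A {\em tail set} is a Borel subset of $A^G$ which is invariant under changes of finitely many coordinates. Limits in $Q$ are taken along F\o lner sets, that is, finite sets $Q\ni e$ with $\abs{KQ\setminus Q}=o(\abs{Q})$ for each finite $K$.

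A {\em factor} is an invariant sub-$\sigma$-field. It is {\em free}, or {\em Bernoulli}, if the action it defines is essentially free, or isomorphic to a Bernoulli shift. Nontrivial Bernoulli factors are free. Let $H$ denote Shannon entropy and $\eta(p)=-p\log p-(1-p)\log(1-p)$. Given a factor $\cH$ and a process $X$, put
\begin{equation*}
h(X\mid\cH)=\lim_Q\frac{H(X_Q\mid\cH)}{\abs{Q}},\qquad
\cT(X\mid\cH)=\bigcap_{K\text{ finite}}\bigl(\sigma(X_{G\setminus K})\vee\cH\bigr).
\end{equation*}
For a factor $\cF$, let $h(\cF\mid\cH)$ be the supremum of $h(X\mid\cH)$ over the $\cF$-measurable processes. Let $\Pi(\cH)$ be the factor generated by the processes with $h(X\mid\cH)=0$. We drop $\cH$ from the notation when it is trivial. Basic entropy theory can be found in \cite{KL}. Apart from it, the main theorem depends on four known results, in which $\cH\subset\cF$ are factors and $\cF$ is free.

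\begin{itemize}
\item[(A)] (Austin \cite{A}.) For each $\epsilon>0$ one has $\cF=\cF'\vee\cU$, where $\cF'\supset\cH$ is a factor with $h(\cF'\mid\cH)<\epsilon$ and $\cU$ is a Bernoulli factor, possibly trivial, independent of $\cF'$.
\item[(B)] (Ornstein and Weiss \cite{OW87}.) Bernoulli shifts of equal entropy are isomorphic, and every free factor of a Bernoulli shift is Bernoulli.
\item[(C)] (Seward's form \cite{Se} of Krieger's generator theorem.) If $h(\cF\mid\cH)<\eta(p)$, there is a $\{0,1\}$-valued process $\xi$ with $P(\xi=1)=p$ and $\sigma(\xi_G)\vee\cH=\cF$.
\item[(D)] (See \cite{CFW}.) Off a null set, the orbit relation of a measure preserving action of $G$ is an increasing union of Borel equivalence relations with finite classes.
\end{itemize}

The first three lemmas are essentially known. We prove them in the generality needed here. The second uses the exchange argument of \cite{G} and \cite{S}, and the third is one half of von Weizs\"acker's criterion \cite{W}.

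\begin{lem}\label{lower}
If $\cH$ is a factor and $\sigma(Z_G)\vee\cH=\cB$, then $\Pi(\cH)\subset\cT(Z\mid\cH)$.
\end{lem}
\begin{proof}
Let $h(X\mid\cH)=0$, let $K$ be finite, and put $a=H\bigl(X\mid\sigma(Z_{G\setminus K})\vee\cH\bigr)$. We must show that $a=0$. Given $\epsilon>0$, take a finite $L\supset K\cup\{e\}$ and a $\sigma(Z_L)\vee\cH$-measurable process $X'$ with $H(X\mid X')+H(X'\mid X)<\epsilon$. Each finite $Q$ has a subset $C$ such that $\abs{C}\geq\abs{Q}/\abs{L}^2$ and the sets $Lc$, $c\in C$, are disjoint. For distinct $c,c'\in C$, the variable $X'_{c'}$ is $\sigma(Z_{G\setminus Kc})\vee\cH$-measurable. By the chain rule, $H(X'_C\mid\cH)\geq\abs{C}(a-\epsilon)$. Therefore
\begin{equation*}
H(X_Q\mid\cH)\geq H(X'_C\mid\cH)-\abs{C}\epsilon\geq\abs{C}(a-2\epsilon).
\end{equation*}
Since $h(X\mid\cH)=0$, this forces $a\leq 2\epsilon$.
\end{proof}

\begin{lem}\label{sym}
$\cS(Z)=\cT(Z)$ for every process $Z$.
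\end{lem}
\begin{proof}
Only $\cS(Z)\subset\cT(Z)$ needs a proof. We may suppose that $Z$ is $A$-valued. Let $\nu$ be the law of $Z_G$ and $C\subset A^G$ a Borel set invariant under finite permutations. Suppose that, for some finite $K$, the set $C$ is not $\nu$-a.s.\ determined by the coordinates off $K$. Write the points of $A^G$ as $(a,z)$, with $a\in A^K$ and $z\in A^{G\setminus K}$, and let $f_a(z)$ be the conditional probability of $a$ given $z$. Then there are $a,b\in A^K$, a number $N$, and a Borel set $E$ of points $(b,z)$ such that $\nu(E)>0$ and
\begin{equation*}
f_a(z)\geq 1/N,\quad I_C(a,z)\neq I_C(b,z)\quad\text{whenever }(b,z)\in E.
\end{equation*}
Define $\tau(b,z)=(a,z)$ on $E$. Then $\nu(E\cap\tau^{-1}B)\leq N\nu(B)$ for all Borel sets $B$.

Given $\epsilon>0$, take a set $C'$, depending on the coordinates in a finite $L\supset K$, with $\nu(C\Delta C')<\epsilon$. By the mean ergodic theorem, there is $g$ with $Kg\cap L=\emptyset$ and $\nu(E\cap g^{-1}E)\geq\nu(E)^2/2$. Let $y\in E\cap g^{-1}E$ and $y'=g^{-1}\tau(gy)$. The point $y$ shows the word $b$ on both $K$ and $Kg$. The word on $K$ is changed to $a$ in $\tau y$, and the word on $Kg$ is changed to $a$ in $y'$. So $y'$ is a finite permutation of $\tau y$, and
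\begin{equation*}
I_C(y')=I_C(\tau y)\neq I_C(y),\qquad I_{C'}(y')=I_{C'}(y).
\end{equation*}
Hence $y$ or $y'$ lies in $C\Delta C'$. This gives $\nu(E)^2/2\leq(1+N)\epsilon$, which is false for small $\epsilon$.
\end{proof}

\begin{lem}\label{zeroone}
Let $Z$ be an $A$-valued process, $\cF$ a factor, and $\mu$ a regular conditional distribution of $Z_G$ given $\cF$. If, for almost all $\omega$, the measure $\mu(\omega)$ is 0-1 on the tail sets, then $\cT(Z\mid\cF)=\cF$.
\end{lem}
\begin{proof}
Let $E\in\cT(Z\mid\cF)$ and take finite sets $K_n\uparrow G$. For each $n$, one has $E=\{\omega:(\omega,Z_G(\omega))\in E_n\}$ a.s.\ for some $E_n\in\cF\otimes\sigma(y_g:g\notin K_n)$. The same holds with $E_\infty=\limsup_nE_n$ in place of $E_n$, and each section $E_\infty(\omega)$ is a tail set. Thus $P(E\mid\cF)(\omega)=\mu(\omega)(E_\infty(\omega))\in\{0,1\}$ a.s., so that $E\in\cF$.
\end{proof}

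Next, we need convenient generators for Bernoulli factors. Say that $(X_g:g\in G)$ is {\em finitely dependent} if, for some finite $K$, the families $X_L$ and $X_{L'}$ are independent whenever $KL\cap KL'=\emptyset$. The tail of such a family is independent of every finite subfamily, hence trivial.

The letter $D$ will denote a finite subset of $G$ with $e\in D=D^{-1}$. Define
\begin{gather*}
S_D=\{v\in\{0,1,2\}^G:v_cv_{c'}=0\text{ whenever }c'\in Dc\text{ and }c'\neq c\},\\
\rho(D)=\min\{1/\abs{E}:\emptyset\neq E\subset G,\ E^{-1}E\subset D\}.
\end{gather*}
Then $\rho(D)\to 0$ as $D\uparrow G$. If $v\in S_D$ and $E^{-1}E\subset D$, the sets $Ec$ with $v_c\neq 0$ are disjoint. So $v$ has at most $(\rho(D)+o(1))\abs{Q}$ nonzero coordinates in a F\o lner set $Q$, uniformly in $v$. In particular, $P(V\neq 0)\leq\rho(D)$ for every process $V$ with $V_G\in S_D$ a.s.

\begin{lem}\label{models}
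{\rm (a)} If $0<h_0<\log k$, there is a proper subshift $Y_0\subset A^G$ such that every Bernoulli factor with entropy in $(0,h_0]$ is generated by a finitely dependent process $U$ with $U_G\in Y_0$ a.s.

{\rm (b)} For each $D$, there is $\delta(D)>0$ such that every Bernoulli factor with entropy in $(0,\delta(D)]$ is generated by a finitely dependent $\{0,1\}$-valued process $U$ with $U_G\in S_D$ a.s.
\end{lem}
\begin{proof}
For $p\in[0,1]$, let $(J_g)$ be i.i.d.\ with values in $A$, each nonzero value having probability $p/k$.

For (a), fix a finite $K\ni e$ with $\abs{K}\geq 2$. Put $U_g=0$ if $J$ equals 1 throughout $Kg$, and $U_g=J_g$ otherwise. Then $U_G$ lies in the proper subshift $Y_0$ of those points which are not identically 1 on any set $Kg$. When $p=1$, one has $P(U_e\neq J_e)=k^{-\abs{K}}$. Since $h(U)\geq\log k-H(J_e\mid U_e)$, we can choose $K$ so that $h(U)>h_0$ for $p=1$.

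For (b), let $K=D$. Put $U_g=1$ if $J_g=1$ and $J$ vanishes on $Kg\setminus\{g\}$, and $U_g=0$ otherwise. Then $U_G\in S_D$. Let $\delta(D)$ be the value of $h(U)$ for $p=1$. It is positive, since $U$ is finitely dependent and not constant.

In both cases $h(U)$ vanishes at $p=0$. It is continuous in $p$, as is seen by coupling the variables $J_g$ for different $p$ and using $\abs{h(U)-h(U')}\leq H(U_e\mid U'_e)+H(U'_e\mid U_e)$. So $h(U)$ takes every required value, for some $p>0$.

By (B), it remains to check that $\sigma(U_G)$ is free. Fix $u\neq e$. The event that $J_g=1$ and $J$ vanishes on $(Kg\cup\{gu\})\setminus\{g\}$ implies $U_g\neq U_{gu}$. Its probability is bounded away from 0, and infinitely many of these events involve disjoint sets of coordinates. Hence $uU_G\neq U_G$ a.s.
\end{proof}

The following marker lemma, in the tradition of \cite{Kr}, writes a sparse configuration into a given one without losing either. The code words are found by random selection and expurgation.

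\begin{lem}\label{insert}
Let $Y\subset A^G$ be a proper subshift. There are a finite set $Q\ni e$ and a map $w:Y_Q\times\{1,2\}\to A^Q$ such that the following holds for all sufficiently large $D$. For $v\in S_D$, the {\em blocks} $Qc$ with $v_c\neq 0$ are disjoint. For $y\in Y$, let $\Phi(y,v)$ be obtained from $y$ by replacing, on each block, the word $a=(y_{xc}:x\in Q)$ with $w(a,v_c)$. Then $\Phi(Y\times S_D)$ is a proper subshift, and $(y_e,v_e)$ is a function of the restriction of $\Phi(y,v)$ to $QQ^{-1}$.
\end{lem}
\begin{proof}
Take a finite $F\ni e$ with $Y_F\neq A^F$, and put $\gamma=k^{-\abs{F}}/\abs{F}^2$. For finite $R$, let $R^\circ=\{x:Fx\subset R\}$. Since $R$ contains at least $\abs{R^\circ}/\abs{F}^2$ disjoint sets $Fx$,
\begin{equation}\label{count}
\abs{Y_R}\leq k^{\abs{R}}\exp(-\gamma\abs{R^\circ}).
\end{equation}
Let $Q$ run through F\o lner sets, and put $q=\abs{Q}$ and $\theta=\gamma/(4\log k)<1/2$. If $R=Q\setminus Qg$, then
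\begin{equation*}
\abs{R\setminus R^\circ}\leq\abs{Q\setminus Q^\circ}+\abs{F^{-1}Q\setminus Q}=o(q)\quad\text{uniformly in }g.
\end{equation*}
Call $g$ {\em near} if $\abs{Q\setminus Qg}<\theta q$, and {\em far} otherwise. There are at most $q^2$ near elements. There are at most $q^2+1$ sets $Q\setminus Qg$, and $Q$ is one of them. Say that $a\in A^Q$ {\em overlaps} $b\in A^Q$ if, for some near $g\neq e$, one has $a_x=b_{xg^{-1}}$ for all $x\in Q\cap Qg$. We claim that, for large $Q$, there is $W\subset A^Q$ such that:
\begin{itemize}
\item[(a)] $\abs{W}\geq 2\abs{Y_Q}$;
\item[(b)] if $a\in W$ and $g$ is far, the restriction of $a$ to $Q\setminus Qg$ is not in $Y_{Q\setminus Qg}$;
\item[(c)] no word of $W$ overlaps a word of $W$, itself included.
\end{itemize}

By \eqref{count}, the proportion of words violating (b) is at most $(q^2+1)\exp(-\gamma\theta q+o(q))$. For a near $g\neq e$, the equations $a_x=a_{xg^{-1}}$ tie each of more than $q/2$ coordinates to another one. So the proportion of words which overlap themselves is at most $q^2k^{-q/4}$. Now select each word of $A^Q$ independently with probability $\lambda=\exp(-\gamma q/2)$. A given word overlaps at most $q^2k^{\theta q}$ words. Given that it is selected, it thus overlaps another selected word with probability at most $q^2k^{\theta q}\lambda=q^2\exp(-\gamma q/4)$. Discard the selected words which violate (b) or overlap a selected word. The expected number of those left is $(1-o(1))\lambda k^q$, while $\abs{Y_Q}\leq k^q\exp(-\gamma q+o(q))$. The claim follows.

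Fix such $Q$ and $W$, and let $w$ be an injection of $Y_Q\times\{1,2\}$ into $W$. If $D\supset Q^{-1}QQ^{-1}Q$, every set $Qx$ meets at most one block. Let $z=\Phi(y,v)$. If $v_e\neq 0$, then $z_Q\in W$. Suppose $v_e=0$. Then either $Q$ meets no block, or it meets exactly one block $Qg$, with $g\neq e$. If there is no such block, or if $g$ is far, then $z_Q\notin W$ by (b). If $g$ is near, then $z_Q\notin W$ by (c). Since $\Phi$ commutes with the action, $v_c\neq 0$ if and only if $(z_{xc}:x\in Q)\in W$. As $w$ is injective, $(y_e,v_e)$ can be read from $z$ on $QQ^{-1}$.

The range of $\Phi$ is a subshift, and $z_x$ depends only on the restriction of $(y,v)$ to $QQ^{-1}x$. Let $\rho=\rho(D)<1/2$. By \eqref{count} and the bound on the nonzero coordinates of $v$, the number of restrictions of the range to a F\o lner set $R$ is at most
\begin{equation*}
\exp\bigl\{\bigl(\log k-\gamma+\eta(\rho)+\rho\log 2+o(1)\bigr)\abs{R}\bigr\}.
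\end{equation*}
Thus the range is proper as soon as $\eta(\rho)+\rho\log 2<\gamma$.
\end{proof}

One more lemma is needed. It stores a rare event, up to a small error, by marking some points of a given random set.

\begin{lem}\label{marks}
Let $U$ and $\xi$ be $\{0,1\}$-valued processes, with $\sigma(U_G)$ free. Suppose that $p=P(\xi=1)\in(0,1/4)$ and $2\eta(2p)\leq P(U=1)\log 2$. For each $\epsilon>0$, there are a $\sigma(U_G,\xi_G)$-measurable $\{0,1\}$-valued process $M\leq U$ and a $\sigma(U_G,M_G)$-measurable process $\xi'$ such that $P(\xi'\neq\xi)<\epsilon$.
\end{lem}
\begin{proof}
Apply (D) to the shift action with the law of $U_G$, and let $E_1\subset E_2\subset\ldots$ be the resulting relations. Define the $j$-class of $\omega$ to be $\{g\omega:g\in\Gamma_j(\omega)\}$, where
\begin{equation*}
\Gamma_j(\omega)=\{g\in G:(gU_G(\omega),U_G(\omega))\in E_j\}.
\end{equation*}
By freeness, the $j$-classes are a.s.\ finite and increase to the orbits. Distinct members of a class have distinct configurations $U_G$. We order each class by the lexicographic order of these configurations, relative to a fixed enumeration of $G$.

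The average of a bounded function over the $j$-class is its conditional expectation given the $\sigma$-field of unions of $j$-classes. These $\sigma$-fields decrease to the invariant one, which is trivial. Call a class {\em good} if the average of $\xi$ over it is at most $2p$ and that of $U$ is at least $P(U=1)/2$. By reverse martingale convergence, we can fix $j$ such that the class of $\omega$ is good with probability greater than $1-\epsilon$.

Consider a good class with $n$ members, $r$ of which satisfy $U=1$. The number of binary words of length $n$ with at most $2pn$ ones is at most $\exp(\eta(2p)n)\leq 2^r$. List these words lexicographically, counting from 0. Take the rank of the word formed by $\xi$ on the class, and let the values of $M$ at those $r$ members be its binary digits. Put $M=0$ everywhere else. The set $\Gamma_j$ and the order are determined by $U_G$. So the value of $\xi$ is recovered from $(U_G,M_G)$ whenever the class is good.
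\end{proof}

We can now prove the main theorem. The relative form costs nothing more, and it is used in Theorem \ref{which}.

\begin{thm}\label{main}
Let $\cH$ be a factor with $h(\cB\mid\cH)<\log k$. There is an $A$-valued process $Z$ such that
\begin{equation*}
\sigma(Z_G)\vee\cH=\cB\quad\text{and}\quad\cT(Z\mid\cH)=\Pi(\cH).
\end{equation*}
In particular, if $h(\cB)<\log k$, condition \eqref{goal} holds for some $A$-valued generator.
\end{thm}
\begin{proof}
The last assertion follows from the first one, with $\cH$ trivial, and Lemma \ref{sym}. Put $h_0=h(\cB\mid\cH)$. If $h_0=0$, then $\Pi(\cH)=\cB$, and it suffices to apply (C) and Lemma \ref{lower}.

Let $h_0>0$. We shall construct $Z$, with $\sigma(Z_G)\vee\cH=\cB$, and factors $\cF_1\supset\cF_2\supset\ldots\supset\cH$, with $h(\cF_n\mid\cH)\to 0$, such that for every $n$
\begin{equation}\label{key}
\text{the conditional law of }Z_G\text{ given }\cF_n\text{ is a.s.\ 0-1 on the tail sets.}
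\end{equation}
This is enough, since Lemmas \ref{lower} and \ref{zeroone} then give
\begin{equation*}
\Pi(\cH)\subset\cT(Z\mid\cH)\subset\bigcap_n\cT(Z\mid\cF_n)=\bigcap_n\cF_n\subset\Pi(\cH).
\end{equation*}
The construction takes five steps.

\vspace{0.15cm}

{\bf (i)} We first fix a sequence of codes. Let $Y_0$ be as in Lemma \ref{models}(a) and $R_0=\{e\}$. Given a proper subshift $Y_{n-1}$ and a finite set $R_{n-1}$, apply Lemma \ref{insert} to $Y_{n-1}$. It gives $Q_n$, $D_n$ and $\Phi_n$, where we take $D_n$ so large that
\begin{equation}\label{small}
\abs{R_{n-1}}\,\abs{Q_n}\,\rho(D_n)\leq 2^{-n}.
\end{equation}
Put $Y_n=\Phi_n(Y_{n-1}\times S_{D_n})$. Choose a finite set $R_n\supset Q_nQ_n^{-1}R_{n-1}$ such that $y_e,v^1_e,\ldots,v^n_e$ can be read from the restriction to $R_n$ of
\begin{equation*}
\Phi_n\bigl(\ldots\Phi_2(\Phi_1(y,v^1),v^2)\ldots,v^n\bigr),\qquad y\in Y_0,\ v^j\in S_{D_j}.
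\end{equation*}
This is possible by Lemma \ref{insert}. Note that the sets $R_n$ increase.

\vspace{0.15cm}

{\bf (ii)} Next come the factors. Let $\cF_0=\cB$. Suppose that $\cF_n\supset\cH$ is a free factor, that $h_n=h(\cF_n\mid\cH)>0$, and that $h_n\leq\delta(D_n)$ if $n\geq 1$. Every $\{0,1\}$-valued process satisfies $h(U)\leq\eta(P(U=1))$. So there is $p_n\in(0,1/4)$ such that
\begin{equation}\label{room}
2\eta(2p_n)\leq P(U=1)\log 2\quad\text{for each such }U\text{ with }h(U)\geq h_n/2.
\end{equation}
Let $\epsilon=\min\{h_n/2,\eta(p_n),\delta(D_{n+1})\}$. By (A), $\cF_n=\cF'\vee\cU$, where $\cF'\supset\cH$, $h(\cF'\mid\cH)<\epsilon/2$, and $\cU$ is Bernoulli and independent of $\cF'$. Since $h(\cU)=h_n-h(\cF'\mid\cH)>\epsilon/2$, result (B) allows us to write $\cU=\cU'\vee\cU''$, with $\cU'$ and $\cU''$ independent Bernoulli factors and $h(\cU'')=\epsilon/2$. Define $\cF_{n+1}=\cF'\vee\cU''$. This factor is free, and
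\begin{equation*}
0<h_{n+1}<\epsilon,\qquad h(\cU')=h_n-h_{n+1}\in(h_n/2,h_n).
\end{equation*}
By Lemma \ref{models}, $\cU'$ is generated by a finitely dependent process $U^n$. If $n=0$, its configuration lies in $Y_0$. If $n\geq 1$, it is $\{0,1\}$-valued and its configuration lies in $S_{D_n}$.

By induction, we obtain factors with $h_n\to 0$ and
\begin{equation*}
\cF_n=\sigma(U^n_G)\vee\cF_{n+1},\qquad U^n_G\text{ independent of }\cF_{n+1}.
\end{equation*}

\vspace{0.15cm}

{\bf (iii)} Say that $E\in\cF_n$ is {\em tame at level} $n$ if, for each $m\geq n$, there is a finite $K$ such that
\begin{equation*}
E\in\sigma(U^n_K,\ldots,U^m_K)\vee\cF_{m+1}.
\end{equation*}
We show that every $E\in\cF_n$ is within any given $\epsilon>0$ of such an event. Put $E_{n-1}=E$ and $\cD_{n-1}=\cF_n$. For $m\geq n$ and finite sets $K_n,\ldots,K_m$, let
\begin{equation*}
\cD_m=\sigma(U^n_{K_n},\ldots,U^m_{K_m})\vee\cF_{m+1}.
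\end{equation*}
With $K_n,\ldots,K_{m-1}$ fixed, $\cD_m$ increases to $\cD_{m-1}$ as $K_m\uparrow G$. So we can choose, one after the other, sets $K_m$ and events $E_m\in\cD_m$ with $P(E_m\Delta E_{m-1})<\epsilon 2^{-m-1}$. The $E_m$ converge in probability to an event within $\epsilon$ of $E$. Since the $\cD_m$ decrease, the limit belongs to all of them. Hence it is tame at level $n$.

We use this to choose the marks. Let $B_1,B_2,\ldots$ be a sequence which is dense in $\cB$ and in which each term occurs infinitely often. Fix $n\geq 1$. Since $h_{n+1}<\eta(p_n)$, result (C) gives a $\{0,1\}$-valued process $\xi$ with $P(\xi=1)=p_n$ and $\sigma(\xi_G)\vee\cH=\cF_{n+1}$. Then $B_n$ is within $1/(3n)$ of an event in $\sigma(U^0_G,\ldots,U^n_G,\xi_L)\vee\cH$, for some finite nonempty $L$. By \eqref{room}, Lemma \ref{marks} applies to $U^n$ and $\xi$; we use it with $\epsilon=1/(3n\abs{L})$. It gives an $\cF_n$-measurable $M\leq U^n$ such that, for some finite $L'$, the distance from $B_n$ to
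\begin{equation*}
\sigma(U^0_G,\ldots,U^n_G,M_{L'})\vee\cH
\end{equation*}
is less than $1/n$. This remains true if $M$ is changed on a set of small enough probability. Hence it is true for $M^n=U^nI_E$, where $E$ is tame at level $n$ and close enough to $\{M=1\}$.

Put $V^n=U^n+M^n$. Then $V^n$ determines $U^n$ and $M^n$, its configuration lies in $S_{D_n}$, and the events $\{V^n=i\}$ are tame at level $n$. By the choice of the $B_n$,
\begin{equation}\label{gen}
\sigma(U^0_G,V^1_G,V^2_G,\ldots)\vee\cH=\cB.
\end{equation}

\vspace{0.15cm}

{\bf (iv)} Define the processes $Z^n$ by $Z^0=U^0$ and $Z^n_G=\Phi_n(Z^{n-1}_G,V^n_G)$. By an $n$-{\em block} we mean a set $Q_nc$ with $V^n_c\neq 0$. For finite $K$, inequality \eqref{small} gives
\begin{equation}\label{meet}
P(\text{some }n\text{-block meets }R_{n-1}K)\leq\abs{K}\,2^{-n}.
\end{equation}
By the Borel--Cantelli lemma, the following is true almost surely:
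\begin{equation}\label{rare}
\text{for each finite }K\text{, no }n\text{-block meets }R_{n-1}K\text{ once }n\text{ is large.}
\end{equation}
In particular, each site is rewritten only finitely often, and $Z=\lim_nZ^n$ exists a.s.

By \eqref{meet} with $K=\{e\}$, one has $Z_{R_m}=Z^m_{R_m}$ with probability at least $1-2^{-m}$. So $(U^0,V^1,\ldots,V^m)$ agrees, with at least that probability, with a function of $Z_{R_m}$. Letting $m\to\infty$, we see that $U^0$ and all the $V^n$ are $\sigma(Z_G)$-measurable. Thus $\sigma(Z_G)\vee\cH=\cB$ by \eqref{gen}.

\vspace{0.15cm}

{\bf (v)} It remains to check \eqref{key}. Fix $m\geq 0$ and condition on $\cF_{m+1}$. The process $Z^m$ is a function of finitely many coordinates of $U^0,V^1,\ldots,V^m$. By tameness, there is a finite $K$ such that $Z^m_g$ is measurable with respect to $\sigma(U^0_{Kg},\ldots,U^m_{Kg})\vee\cF_{m+1}$ for each $g$. The process $(U^0,\ldots,U^m)$ is finitely dependent, and its configuration is independent of $\cF_{m+1}$. Therefore, for almost all $\omega$, the conditional law $\mu_m(\omega)$ of $Z^m_G$ given $\cF_{m+1}$ is finitely dependent. So it is 0-1 on the tail sets. It is also concentrated on $Y_m$.

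The configurations $V^n_G$ with $n>m$ are $\cF_{m+1}$-measurable. Fix $\omega$ as above, and such that \eqref{rare} holds. Applying the maps $\Phi_n(\cdot,V^n_G(\omega))$ for $n=m+1,m+2,\ldots$ defines, in the limit, a Borel map $\Psi:Y_m\to A^G$. The conditional law of $Z_G$ at $\omega$ is the image of $\mu_m(\omega)$ under $\Psi$.

Let $y,y'\in Y_m$ differ only on a finite set $K$. The map at stage $n$ can spread a disagreement only to the $n$-block which contains it. So, after stage $n$, the images differ only on $R_nK$. By \eqref{rare}, there is $n_0\geq m$ such that no $n$-block meets $R_{n_0}K$ for $n>n_0$. The later stages thus create no new disagreement, and $\Psi(y)$ and $\Psi(y')$ differ only on the finite set $R_{n_0}K$.

Now let $C$ be a tail set. Denote by $C'$ the set of points of $A^G$ which differ from a point of $\Psi^{-1}(C)$ in finitely many coordinates. Then $C'$ is a tail set and, by the previous paragraph, $C'\cap Y_m=\Psi^{-1}(C)$. Hence
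\begin{equation*}
\mu_m(\omega)\bigl(\Psi^{-1}(C)\bigr)=\mu_m(\omega)(C')\in\{0,1\}.
\end{equation*}
This is \eqref{key} for $n=m+1$, and the theorem is proved.
\end{proof}

\vspace{0.2cm}

For a single automorphism, Theorem \ref{main} and the theorem of \cite{OW75} give the two extreme cases of a complete description.

\begin{thm}\label{which}
Let $G=\mathbb{Z}$ and $h(\cB)<\infty$. A factor $\cH$ is the two-sided tail of some generator if and only if $\Pi(\cH)=\cH$.
\end{thm}
\begin{proof}
If $\cH=\cT(Z)$ for a generator $Z$, then $\cT(Z\mid\cH)=\cH$, and Lemma \ref{lower} gives $\Pi(\cH)=\cH$.

Conversely, let $\Pi(\cH)=\cH$. By \cite{OW75}, there is a process $X$ with $\sigma(X_G)=\cT(X)=\cH$. (If $\cH$ is finite, any process generating it will do.) Take $Z$ as in Theorem \ref{main}, with $k$ large. Then $(X,Z)$ is a generator and
\begin{equation*}
\cH=\cT(X)\subset\cT\bigl((X,Z)\bigr)\subset\cT(Z\mid\cH)=\cH.\qedhere
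\end{equation*}
\end{proof}

We close with three consequences of Theorem \ref{main}.

\begin{ex} {\bf (No extra symbols are needed)} Suppose that the action has some generator $X$ with $k$ values, so that $h(\cB)\leq\log k$. If the inequality is strict, Theorem \ref{main} applies. If not, the $X_g$ are i.i.d.\ and uniform, and we are in the case of Example \ref{bern}. Either way, \eqref{goal} holds for a generator with at most $k$ values.
\end{ex}

\begin{ex}\label{condHS} {\bf (Conditioning on the Pinsker $\sigma$-field)} Let $Z$ be a generator satisfying \eqref{goal}, and identify $\Omega$ with $A^G$ through $Z_G$. A regular conditional distribution $\mu$ given $\Pi$ then agrees a.s.\ with one given the symmetric $\sigma$-field. By the conditional 0-1 law of \cite{BR}, there is a set of probability one on which $\mu(\omega)(C)\in\{0,1\}$ for all symmetric Borel sets $C$ simultaneously. In these coordinates, almost every fibre of the Pinsker factor obeys the Hewitt--Savage law.
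\end{ex}

\begin{ex} {\bf (K-automorphisms)} Let $G=\mathbb{Z}$ and let $\Pi$ be trivial. If the entropy is less than $\log k$, the automorphism is isomorphic to the shift of a stationary sequence $(Z_j:j\in\mathbb{Z})$, with at most $k$ states, such that $\bigcap_n\sigma(Z_j:\abs{j}\geq n)$ is trivial and every event invariant under finite permutations of the $Z_j$ has probability 0 or 1. By Lemma \ref{lower}, only K-automorphisms admit such a generator. This answers the two-sided question of \cite{PS}.

If the entropy is infinite, countably many states are needed, and they suffice for a trivial two-sided tail. Indeed, by (A) and (B), the automorphism is the product of a K-automorphism of finite entropy and the shift of an i.i.d.\ sequence with countably many values. Each of the two has a generator with trivial two-sided tail. Being independent, these generators form a pair with the same property.
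\end{ex}

\end{document}
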